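\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ux}{\underline{x}}
\newcommand{\mS}{\mathbb S}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\fd}{\mathfrak d}
\newcommand{\laosp}{\mathfrak{osp}}
\newcommand{\lagl}{\mathfrak{gl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lspan}{\operatorname{span}}

\begin{document}

\title[Fischer decomposition in every dimension]{Fischer decomposition for spinor valued polynomials in every dimension}
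\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L\'avi\v cka and Sou\v cek established the monogenic Fischer decomposition in $k$ vector variables of $\mR^m$ for $m\geq 2k$. We remove the restriction on $m$ and $k$. The space of spinor valued polynomials is written as a direct sum of explicit irreducible modules, each of them a monomial in the basic invariants times a space of monogenic polynomials labelled by a Young tableau. The summands are selected by a single condition on nested arcs. We also prove the analogous decomposition of scalar valued polynomials into harmonics, again for all $m$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}

The classical Fischer decomposition expands a polynomial on $\mR^m$, in exactly one way, in powers of $|x|^2$ with harmonic coefficients. For polynomials with values in the spinor space $\mS$, one uses instead powers of the Clifford vector $\ux$, and the coefficients are monogenic, that is, they solve the Dirac equation \cite{DSS}.

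Consider now the space $\cP$ of complex polynomials in $k$ vectors $x_1,\ldots,x_k$ of $\mR^m$. Let $\cH\subset\cP$ be the common kernel of the mixed Laplacians $(\partial_{x_i},\partial_{x_j})$ and $\cM\subset\cP\otimes\mS$ the common kernel of the Dirac operators $\partial_{\ux_1},\ldots,\partial_{\ux_k}$. We write $r_{ij}=(x_i,x_j)$ for the inner products and, for an array $A=(A_{ij})_{1\leq i\leq j\leq k}$ of non-negative integers,
$$
r^A:=\prod_{i\leq j}r_{ij}^{A_{ij}},\qquad
\ux^A:=\Big(\prod_{i<j}r_{ij}^{A_{ij}}\Big)\,\ux_1^{A_{11}}\cdots\ux_k^{A_{kk}}.
$$
Since $\ux_i^2=-r_{ii}$, the main theorem of L\'avi\v cka and Sou\v cek \cite{LS} reads
\begin{equation}\label{e_stable}
\cP\otimes\mS=\bigoplus_A\ux^A\cM\qquad\text{if } m\geq 2k.
\end{equation}
This formula had been conjectured for $m\geq 2k-1$ by Colombo, Sabadini, Sommen and Struppa \cite[Conj.\ 4.2.1]{CSSS}, see also \cite{Lav}. Finding even a conjectural substitute in lower dimensions is left open in \cite{LS}.

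The scalar formula $\cP=\bigoplus_A r^A\cH$ holds for $m\geq 2k-1$ \cite{Lav} and fails otherwise \cite{Bed}. Below this bound, the relations among the summands are described by resolutions and homology formulae, see \cite{EW,Bed} in the scalar case and \cite{CKW,SS} in the spinor case. There are also combinatorial rules for multiplicities \cite{JK,Ok}. These results do not say which summands should be kept to obtain a direct sum. The closest result of that kind known to us is due to Erickson and Hunziker \cite{EH}, who build on the standard monomial theory of Jackson. They decompose explicitly all modules of covariants of vectors for the general linear and symplectic groups, but for $O(m)$ only those whose type is an exterior power. In the spinor case, polynomial bases are known for the paraboson Fock space \cite{BDV}, which corresponds to the isotypic component generated by the constants.

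In this paper we give explicit direct decompositions of the whole spaces $\cP\otimes\mS$ and $\cP$ for all $m$ and $k$. To state them, put $n=\lfloor m/2\rfloor$, and let $G=Spin(m)$ for odd $m$ and $G=Pin(m)$ for even $m$. Fix a basis $f_1,\ldots,f_m$ of $\mC^m$ with $(f_b,f_c)=\delta_{b+c,m+1}$ and a spinor $s_0\neq0$ with $f_1s_0=\cdots=f_ns_0=0$. Put $z_{ib}:=(x_i,f_b)$. By a tableau we mean a semistandard Young tableau, possibly empty, with entries in $\{1,\ldots,k\}$. For a tableau $T$ with at most $m$ rows, let
$$
z_T:=\prod_{I\text{ column of }T}z_I,\qquad\text{where } z_{(i_1,\ldots,i_p)}:=\det(z_{i_ub})_{u,b=1}^p .
$$
Let $\cM_T$ be the $G$-module generated by $z_Ts_0$ and $\cH_T$ the $O(m)$-module generated by $z_T$. The spaces $\cM_T$ for tableaux with at most $n$ rows are irreducible and $\cM$ is their direct sum (Lemma \ref{l_mon}). The same holds for $\cH_T$ and $\cH$ when $T$ runs over the tableaux with at most $m$ boxes in the first two columns.

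An \emph{arc} is a pair $(i,j)$ of integers $i\leq j$, called its left and right endpoint. It is a \emph{loop} if $i=j$. Put $\bar b:=k+m+1-b$ for $b=1,\ldots,m$, so that $1<\cdots<k<\bar m<\cdots<\bar 1$. The \emph{diagram} $D(A,T)$ is the multiset consisting of
\begin{itemize}
\item $A_{ij}$ copies of the arc $(i,j)$, for all $1\leq i\leq j\leq k$, and
\item one arc $(i,\bar b)$ for each occurrence of $i$ in the $b$-th row of $T$.
\end{itemize}
A \emph{nest} is a set of arcs $(i_1,j_1),\ldots,(i_p,j_p)$ with
$$
i_1<\cdots<i_p\leq j_p<\cdots<j_1 .
$$
It has $2p$ endpoints, or $2p-1$ if the innermost arc is a loop. We call a diagram, and the corresponding pair $(A,T)$, \emph{$\cM$-admissible} if it contains no nest with more than $m$ endpoints. In that case $T$ has at most $n$ rows. Our main result is the following.

\begin{thm}\label{t_mfd}
For all $m\geq1$ and $k\geq1$, we have
$$
\cP\otimes\mS=\bigoplus_{(A,T)}\ux^A\cM_T
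$$
where $(A,T)$ runs over the $\cM$-admissible pairs. Every summand is an irreducible $G$-module.
\end{thm}

A nest has at most $k+n$ endpoints if $T$ has at most $n$ rows. Hence nothing is discarded for $m\geq 2k-1$, and we obtain the conjecture of \cite{CSSS} in its full range. In the first dimension where \eqref{e_stable} fails, namely $m=2k-2$, one has to discard exactly the summands for which $A_{kk}>0$ and the first column of $T$ is $1,\ldots,k-1$.

The scalar case needs two nests. We call a diagram \emph{$\cH$-admissible} if it does not contain two nests with more than $m$ arcs in total such that every left endpoint of either nest is smaller than every right endpoint of the other. Here one nest may be empty, and an arc may be used in both nests only if its multiplicity is at least two.

\begin{thm}\label{t_hfd}
For all $m\geq1$ and $k\geq1$, we have
$$
\cP=\bigoplus_{(A,T)}r^A\cH_T
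$$
where $(A,T)$ runs over the $\cH$-admissible pairs. Every summand is an irreducible $O(m)$-module.
\end{thm}

Theorem \ref{t_hfd} gives a monomial basis for the module of covariants of $k$ vectors of any $O(m)$-type. Theorem \ref{t_mfd} gives a monomial basis for each irreducible $\laosp(1|2k)$-module occurring in $\cP\otimes\mS$.

Both theorems are proved by showing that the admissible terms span, and then counting them with an insertion algorithm. This strategy goes back to Sturmfels \cite{St}. It was applied to Pfaffians, whose leading terms are nests, by Herzog and Trung \cite{HT}, to symmetric minors (with a different term order) by Conca \cite{Con}, and to symplectic invariant tensors by Rubey and Westbury \cite{RW}. The bijection used for counting is a variant of those of Sundaram \cite{Su} and Krattenthaler \cite{Kr}. The additional work here is to treat arbitrary isotypic components and to deal with the non-commuting variables $\ux_j$.

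Section 2 fixes notation and Section 3 computes multiplicities. Theorem \ref{t_hfd} is proved in Section 4 and, independently, Theorem \ref{t_mfd} in Section 5. Consequences for $\laosp(1|2k)$ are drawn in Section 6.

\section{Preliminaries and notations}

\subsection{Clifford algebra and spinors}
Let $V=\mC^m$, with the standard bilinear form and the standard basis $e_1,\ldots,e_m$. The Clifford algebra $\cC_m$ is generated by $V$ subject to $uv+vu=-2(u,v)$, and $\mS$ is an irreducible $\cC_m$-module, with a Hermitian product for which $e_i^*=-e_i$. The vector $x_j$, viewed in $\cC_m$, is denoted by $\ux_j$. The group $G\subset\cC_m$ acts on $\cP\otimes\mS$ by
$$(gP)(\ux_1,\ldots,\ux_k)=gP(g^{-1}\ux_1g,\ldots,g^{-1}\ux_kg).$$
This action commutes with all $\ux_j$ and $\partial_{\ux_j}$, and with the action of $GL(k)$ by linear substitutions of $x_1,\ldots,x_k$.

For $v_1,\ldots,v_s\in V$, let $w=v_1\wedge\cdots\wedge v_s$ be the antisymmetrized product $\frac1{s!}\sum_\pi\operatorname{sgn}(\pi)v_{\pi(1)}\cdots v_{\pi(s)}$. It vanishes if $s>m$. For $v\in V$, we have the standard identities
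\begin{align}
w\wedge v&=wv+\sum_{u=1}^s(-1)^{s-u}(v_u,v)\,v_1\wedge\cdots\wedge\widehat{v_u}\wedge\cdots\wedge v_s,\label{e_contr}\\
2\,w\wedge v&=wv+(-1)^svw.\label{e_comm}
\end{align}
For $N=\{i_1<\cdots<i_s\}\subset\{1,\ldots,k\}$, put $[N]:=\ux_{i_1}\wedge\cdots\wedge\ux_{i_s}$. Induction based on \eqref{e_contr} gives Wick's formula
\begin{equation}\label{e_wick}
[N]=\sum_{M}\pm\Big(\prod_{(i,j)\in M}r_{ij}\Big)\prod_{i\text{ unmatched}}\ux_i .
\end{equation}
Here $M$ runs over the partial matchings of $N$, that is, the sets of disjoint pairs $i<j$ in $N$, and the last product is in increasing order.

\subsection{Fischer inner product}
Let $\cI$ be the algebra generated by the $r_{ij}$ and $\cJ$ the algebra generated by the $\ux_j$. By the relations
\begin{equation}\label{e_swap}
\ux_j\ux_i=-\ux_i\ux_j-2r_{ij},
\end{equation}
the monomials $\ux^A$ span $\cJ$. Each of them acts injectively on $\cP\otimes\mS$, because $\ux_i^2=-r_{ii}$. For the Fischer inner product (see \cite{DSS,LS}), the adjoint of $\ux_j$ is $-\partial_{\ux_j}$. Therefore, for all $m$ and $k$,
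\begin{equation}\label{e_orth}
\cP\otimes\mS=\cM\oplus\cN\qquad\text{with }\ \cN:=\sum_j\ux_j(\cP\otimes\mS).
\end{equation}
Induction on the degree gives $\cP\otimes\mS=\cJ\cM$, and in the same way $\cP=\cI\cH$. For $d\in\mN_0^k$, a subscript $d$ denotes the part of a space which has multidegree $d$ in $x_1,\ldots,x_k$.

\subsection{Representations of $GL(k)$}\label{ss_gl}
For a partition $a$, let $|a|$ be its size and $a'_1,a'_2,\ldots$ the lengths of its columns. We write $\xi\prec a$ if $a_1\geq\xi_1\geq a_2\geq\xi_2\geq\cdots$, that is, if $a/\xi$ is a horizontal strip. Let $F^k_a$ be the irreducible $GL(k)$-module with highest weight $a$, and $F^k_a=0$ if $a'_1>k$.

We use the following classical facts \cite[Ch.\ 8]{F}, \cite{Ho}. Under $GL(k)\times GL(m)$, the space $\cP=\mC[z_{ib}]$ is isomorphic to $\bigoplus_aF_a^k\otimes F_a^m$. The space $Z_a$ of $GL(m)$-highest weight vectors of weight $a$ is isomorphic to $F^k_a$. It is spanned by the products $z_{I_1}z_{I_2}\cdots$, where $I_c$ is any sequence of length $a'_c$, and the $z_T$ with $T$ of shape $a$ form a basis of it. Symmetrically, the $GL(k)$-highest weight vectors of weight $a$ are spanned by products of minors of sizes $a'_1,a'_2,\ldots$, where a minor of size $p$ is formed from $x_1,\ldots,x_p$.

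\subsection{Representations of $G$ and $O(m)$}
Put
$$
\Lambda:=\{a\,|\ a'_1\leq n\},\qquad \Lambda^0:=\{a\,|\ a'_1+a'_2\leq m\}.
$$
For $a\in\Lambda$, let $E_a$ be the irreducible $G$-module which contains the $Spin(m)$-module with highest weight $a+\frac12:=(a_1+\frac12,\ldots,a_n+\frac12)$. For even $m$, its restriction to $Spin(m)$ is the sum of the two modules with highest weights $(a_1+\frac12,\ldots,\pm(a_n+\frac12))$, and this restriction determines it. In particular, $E_\emptyset=\mS$. For $a\in\Lambda^0$, let $E^0_a$ be the irreducible $O(m)$-module with Weyl's label $a$.

\subsection{Insertion tableaux}\label{ss_ins}
Let $P(w)$ be the Schensted insertion tableau of a word $w$. We need the following properties, see \cite[Ch.\ 1--5]{F} and \cite{Gr}.
\begin{itemize}
\item[(P1)] If $w$ lists the rows of a tableau $T$ from bottom to top, then $P(w)=T$. The formula $P(w)\cdot P(w')=P(ww')$ defines a product of tableaux. Deleting all copies of the largest letter commutes with $P$.
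\item[(P2)] If $T$ has shape $\lambda$ and $\xi\prec\lambda$, there is exactly one factorization $T=R\cdot U$ with $R$ a row and $U$ of shape $\xi$. If $\xi\not\prec\lambda$, there is none.
\item[(P3)] If $P(w)$ has shape $\lambda$, then $\lambda'_1$ is the maximal length of a strictly decreasing subword of $w$, and $\lambda_1'+\lambda_2'$ is the maximal total length of two disjoint strictly decreasing subwords.
\end{itemize}

\section{Multiplicities}

In this section we show that the number of admissible pairs is the right one.

\subsection{Pieri rules}
Put $h(q):=\sum_{d\geq0}q^d\ch S^d(V)$.

\begin{lemma}\label{l_pieri}
(i) For $\mu\in\Lambda$, we have the identity of $Spin(m)$-characters
$$
h(q)\ch E_\mu=\sum_{\lambda\in\Lambda}\ \sum_{\xi\prec\mu,\ \xi\prec\lambda}c(\xi)\,q^{|\mu|+|\lambda|-2|\xi|}\ch E_\lambda,
$$
where $c(\xi)=1$ if $2\xi'_1=m$, and $c(\xi)=(1-q)^{-1}$ otherwise.

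\noindent
(ii) For $\mu\in\Lambda^0$, we have the identity of $O(m)$-characters
$$
h(q)\ch E^0_\mu=\sum_{\lambda\in\Lambda^0}\ \sum_{\xi\prec\mu,\ \xi\prec\lambda}c^0(\xi)\,q^{|\mu|+|\lambda|-2|\xi|}\ch E^0_\lambda,
$$
where $c^0(\xi)=1$ if $\xi'_1+\xi'_2=m$, and $c^0(\xi)=(1-q^2)^{-1}$ otherwise.
\end{lemma}

For odd $m$, part (i) is equivalent to the symplectic Pieri rule of \cite{Su}. Part (ii) is another form of Okada's rule \cite{Ok}, and we derive it from the same ingredients.

\begin{proof}
(i) For $l\geq1$, put $\phi_l(t)=t^l-t^{-l}$ if $m$ is odd and $\phi_l(t)=t^{l-1/2}+t^{-l+1/2}$ if $m$ is even. Let $l_i=\mu_i+n-i+1$. By Weyl's formula, $\ch E_\mu$ is $\det(\phi_{l_i}(t_j))_{i,j=1}^n$ divided by a function independent of $\mu$. Put
$$
\kappa(t):=\frac1{(1-qt)(1-qt^{-1})}=\frac1{1-q^2}\sum_{s\in\mathbb Z}q^{|s|}t^s.
$$
Then $h(q)=\prod_j\kappa(t_j)$ for even $m$, and there is an extra factor $(1-q)^{-1}$ for odd $m$. The coefficient of $\phi_{l'}$ in $\kappa\phi_l$ is
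$$
\frac{q^{|l-l'|}-q^{l+l'}}{1-q^2}\quad(m\text{ odd}),\qquad
\frac{q^{|l-l'|}+q^{l+l'-1}}{1-q^2}\quad(m\text{ even}).
$$
In both cases it equals $\sum_{u\geq1}Q_{lu}\gamma_uQ_{l'u}$. Here $Q_{lu}=q^{l-u}$ for $u\leq l$ and $Q_{lu}=0$ for $u>l$, and all $\gamma_u$ are $1$, except that $\gamma_1=(1-q)^{-1}$ for even $m$. The minor of $Q$ with rows $l_i$ and columns $u_i=\xi_i+n-i+1$ is $q^{|\mu|-|\xi|}$ if $\xi\prec\mu$, and zero otherwise. Moreover, $u_n=1$ if and only if $\xi'_1<n$. The claim follows from the Cauchy--Binet formula.

(ii) The specialized universal characters $o_\nu$ are virtual characters of $O(m)$, defined for all partitions $\nu$, with the following properties (\cite{KT}, see \cite[Sections 2.4 and 3]{Ok}). We have $o_\nu=\ch E^0_\nu$ for $\nu\in\Lambda^0$, $\sum_dq^do_{(d)}=(1-q^2)h(q)$, and
$$
o_\mu\sum_dq^do_{(d)}=\sum_{\xi\prec\mu}\ \sum_{\nu\succ\xi}q^{|\mu|+|\nu|-2|\xi|}o_\nu .
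$$
If $\nu'_1+\nu'_2=m+1$, then $o_\nu=0$. If $\nu'_1+\nu'_2=m+2$, then $o_\nu=0$ when $\nu'_2=\nu'_3$, and otherwise $o_\nu=-o_\lambda$ with $\lambda'=(\nu'_1-1,\nu'_2-1,\nu'_3,\ldots)$.

Fix $\xi\prec\mu$. If $\xi'_1+\xi'_2<m$, only $\nu\in\Lambda^0$ contribute to the inner sum. If $\xi'_1+\xi'_2=m$, the map $\nu\mapsto\lambda$ above is a bijection from the contributing $\nu\notin\Lambda^0$ onto the set of $\lambda\in\Lambda^0$ with $\lambda\succ\xi$, and $|\nu|=|\lambda|+2$. So the inner sum is then $1-q^2$ times its part over $\Lambda^0$. Division by $1-q^2$ gives (ii).
\end{proof}

\subsection{Counting admissible pairs}\label{ss_count}
From now on, a diagram is any finite multiset $D$ of arcs $(i,j)$ with $1\leq i\leq k$ and $j\leq k+m$. For $j\leq k$, let $A_{ij}$ be the multiplicity of $(i,j)$ in $D$. To a multiset of arcs we attach a word as follows: we list the arcs by increasing right endpoints, break ties by increasing left endpoints, and record the left endpoints. Let
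\begin{itemize}
\item $T_t$ be the insertion tableau of the arcs of $D$ with $i\leq t<j$, for $0\leq t\leq k$,
\item $U_t$ be the insertion tableau of the arcs of $D$ with $i<t<j$, for $1\leq t\leq k$.
\end{itemize}
Denote their shapes by $\lambda^t$ and $\xi^t$. Let $R_t$ be the row which contains each $i<t$ exactly $A_{it}$ times. By (P1),
\begin{equation}\label{e_rec}
U_t=T_t\text{ with the entries $t$ deleted},\qquad T_{t-1}=R_t\cdot U_t ,
\end{equation}
and $T_k=T$ if $D=D(A,T)$. By \eqref{e_rec} and (P2),
\begin{equation}\label{e_osc}
\emptyset=\lambda^0\succ\xi^1\prec\lambda^1\succ\xi^2\prec\cdots\succ\xi^k\prec\lambda^k .
\end{equation}

\begin{lemma}\label{l_shapes}
(i) $D$ is $\cM$-admissible if and only if, for each $t$, we have $\lambda^t\in\Lambda$, and $A_{tt}=0$ whenever $2(\xi^t)'_1=m$.

\noindent
(ii) $D$ is $\cH$-admissible if and only if, for each $t$, we have $\lambda^t\in\Lambda^0$, and $A_{tt}=0$ whenever $(\xi^t)'_1+(\xi^t)'_2=m$.

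\noindent
(iii) $D$ is admissible, in either sense, if and only if $D(A,T_k)$ is.
\end{lemma}

\begin{proof}
In the words defining $T_t$ and $U_t$, the strictly decreasing subwords correspond exactly to nests. A nest without a loop consists of arcs with $i\leq t<j$ for a suitable $t\leq k$. A nest with a loop $(t,t)$ consists of this loop and of an arbitrary nest of arcs with $i<t<j$. So (i) follows from (P3).

Consider two nests such that every left endpoint of either one is smaller than every right endpoint of the other. If there is no loop, this means that all their arcs satisfy $i\leq t<j$ for one $t\leq k$. If one of them has a loop $(t,t)$, it means that all the other arcs of both nests satisfy $i<t<j$. So (ii) follows from (P3) as well. Finally, by \eqref{e_rec}, all the shapes are determined by $A$ and $T_k$, which gives (iii).
\end{proof}

\begin{thm}\label{t_count}
Let $d\in\mN_0^k$.

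\noindent
(i) For $a\in\Lambda$, the multiplicity of $E_a$ in $\cP_d\otimes\mS$ is the number of $\cM$-admissible pairs $(A,T)$ such that $T$ has shape $a$ and $\ux^Az_T$ has multidegree $d$.

\noindent
(ii) For $a\in\Lambda^0$, the multiplicity of $E^0_a$ in $\cP_d$ is the number of $\cH$-admissible pairs $(A,T)$ such that $T$ has shape $a$ and $r^Az_T$ has multidegree $d$.
\end{thm}

\begin{proof}
The recursion \eqref{e_rec} can be reversed. Given $T_{t-1}$ and $\xi^t\prec\lambda^{t-1}$, property (P2) determines $R_t$ and $U_t$, and we get $T_t$ by filling $\lambda^t/\xi^t$ with the letter $t$. Hence the pairs $(A,T)$ with $T$ of shape $a$ are in bijection with the sequences \eqref{e_osc} ending in $\lambda^k=a$, together with arbitrary numbers $A_{11},\ldots,A_{kk}\in\mN_0$.

The number of arcs other than loops with an endpoint at $t$ is $p_t:=|\lambda^{t-1}|+|\lambda^t|-2|\xi^t|$. So the degree in $x_t$ is $p_t+A_{tt}$ for $\ux^Az_T$, and $p_t+2A_{tt}$ for $r^Az_T$. By Lemma \ref{l_shapes}, the generating function of the $\cM$-admissible pairs of shape $a$ by multidegree is
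$$
\sum\ \prod_{t=1}^k\big(c(\xi^t)\,q^{p_t}\big)\big|_{q=q_t},
$$
summed over the sequences \eqref{e_osc} with all $\lambda^t\in\Lambda$ and $\lambda^k=a$. By Lemma \ref{l_pieri}, this is the coefficient of $\ch E_a$ in $h(q_1)\cdots h(q_k)\ch E_\emptyset$, which is the graded character of $\cP\otimes\mS$. This proves (i). For (ii), use $c^0$ and $\Lambda^0$ in place of $c$ and $\Lambda$.
\end{proof}

\section{Harmonic Fischer decomposition}

\subsection{Decomposition of spherical harmonics}
For all $m$ and $k$, there is an isomorphism $\cH\simeq\bigoplus_{a\in\Lambda^0}E^0_a\otimes F^k_a$ of $O(m)\times GL(k)$-modules, and the summand labelled by $a$ has degree $|a|$ and contains $Z_a$, see \cite[Section 3.6]{Ho}. As $Z_a\simeq F^k_a$, we have $Z_a=v_a\otimes F^k_a$ for some $0\neq v_a\in E^0_a$. Hence this summand is the direct sum of the modules $\cH_T\simeq E^0_a$ with $T$ of shape $a$.

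Since $\cP=\cI\cH$, evaluation at $v_a$ identifies $\operatorname{Hom}_{O(m)}(E^0_a,\cP)$ with
$$L^0_a:=\cI Z_a .$$
Thus Theorem \ref{t_hfd} says that the polynomials $r^Az_T$, for $\cH$-admissible pairs with $T$ of shape $a$, form a basis of $L^0_a$. By Theorem \ref{t_count}, it suffices to prove that they are linearly independent.

\subsection{A determinantal ideal}
Let $\rho_{ij}=\rho_{ji}$, $1\leq i,j\leq k$, be new indeterminates with the same multidegrees as $r_{ij}$. Put $\cR:=\mC[\rho]\otimes\cP=\mC[\rho_{ij},z_{ib}]$, and let $\varphi:\cR\to\cP$ be the substitution $\rho_{ij}\mapsto r_{ij}$. Let $\Gamma$ be the symmetric matrix of size $k+m$ with
$$
\Gamma_{ij}=\rho_{ij},\qquad\Gamma_{i\bar b}=z_{ib},\qquad\Gamma_{\bar b\bar c}=0\qquad(i,j\leq k;\ b,c\leq m),
$$
and let $\fd\subset\cR$ be the ideal generated by its minors of size $m+1$. This ideal is $GL(m)$-invariant. Its generators are homogeneous both for the multidegree and for the degree in $z$.

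Reading $\Gamma_{ij}$ as the arc $(i,j)$, we identify monomials of $\cR$ with diagrams. The \emph{weight} of a diagram is the sum of $(j-i)^2$ over its arcs. Fix a monomial order on $\cR$ which refines the weight. For $u_1<\cdots<u_p$ and $v_1>\cdots>v_p$, the rearrangement inequality shows that $\sum_s(u_s-v_{\pi(s)})^2$ is maximal only for the identity permutation $\pi$. So the minor of $\Gamma$ with these rows and columns has leading monomial $\prod_s\Gamma_{u_sv_s}$, provided that this product is non-zero. In particular, the leading monomial of $\rho^Az_T$ is $D(A,T)$.

\begin{lemma}\label{l_ideal}
(i) A monomial is the leading monomial of an element of $\fd$ if and only if it is not $\cH$-admissible.

\noindent
(ii) For $a\in\Lambda^0$, the kernel of $\varphi:\mC[\rho]\otimes Z_a\to L^0_a$ is $\fd\cap(\mC[\rho]\otimes Z_a)$.
\end{lemma}

\begin{proof}
Suppose that a monomial is not $\cH$-admissible. Choose two nests as in the definition, with exactly $m+1$ arcs in total. Take as rows the left endpoints of the first nest followed by the right endpoints of the second, in increasing order. Take as columns the right endpoints of the first nest followed by the left endpoints of the second, in decreasing order. The leading monomial of this minor is the union of the two nests, so it divides the given monomial. This proves the `if' part of (i). It follows that
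\begin{equation}\label{e_upper}
\dim(\cR/\fd)_d\leq\alpha_d,
\end{equation}
where $\alpha_d$ is the number of $\cH$-admissible monomials of multidegree $d$.

The RSK correspondence \cite[Ch.\ 4]{F} is a bijection between monomials in $z$ and pairs consisting of the insertion tableau $T_k$ of Subsection \ref{ss_count} and a semistandard tableau of the same shape in $m$ letters. So Lemma \ref{l_shapes}(iii) and Theorem \ref{t_count}(ii) give
\begin{equation}\label{e_alpha}
\alpha_d=\sum_{a\in\Lambda^0}\dim(L^0_a)_d\,\dim F^m_a .
\end{equation}

The Gram matrix of $x_1,\ldots,x_k,f_m,\ldots,f_1$ has rank $m$, and it differs from $\varphi(\Gamma)$ only by constants in the lower right block. Consider a minor of $\Gamma$ of size $m+1$ and degree $e$ in $z$. The corresponding Gram minor vanishes, and those of its terms which use the lower right block have fewer than $e$ factors $z_{ib}$. Hence $\varphi$ maps our minor into $\cI\cP_{<e}$, where the subscript refers to the total degree. The same then holds for every element of $\fd$ which is homogeneous of degree $e$ in $z$. But $\cI\cP_{<e}=\cI\cH_{<e}$ contains no $E^0_a$ with $|a|=e$. Therefore $\varphi$ vanishes on $\fd\cap(\mC[\rho]\otimes Z_a)$ for $a\in\Lambda^0$.

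Let $\widetilde L_a$ be the image of $\mC[\rho]\otimes Z_a$ in $\cR/\fd$. It is the space of $GL(m)$-highest weight vectors of weight $a$ in $\cR/\fd$, and we have just seen that it maps onto $L^0_a$ if $a\in\Lambda^0$. By \eqref{e_alpha},
\begin{equation}\label{e_lower}
\dim(\cR/\fd)_d=\sum_a\dim(\widetilde L_a)_d\,\dim F^m_a\geq\alpha_d .
\end{equation}
So equality holds in \eqref{e_upper}, which proves (i), and in \eqref{e_lower}, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_hfd}]
Take a non-trivial linear combination of the elements $\rho^Az_T$, where $(A,T)$ is $\cH$-admissible and $T$ has shape $a$. These elements have distinct leading monomials $D(A,T)$, so the leading monomial of the combination is $\cH$-admissible. By Lemma \ref{l_ideal}, the combination is not in $\fd$ and its image under $\varphi$ is non-zero. This is the required linear independence.
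\end{proof}

\begin{remark}
The $\cH$-admissibility of $(A,T)$ depends only on $T$ and the numbers $\min(A_{ij},2)$. Hence every module of covariants has the finite Stanley decomposition
$$
L^0_a=\bigoplus\mC[\,r_{ij}\,|\ A_{ij}=2\,]\;r^Az_T,
$$
summed over the $\cH$-admissible pairs with $T$ of shape $a$ and all $A_{ij}\leq2$. For $a$ with one column, a different Stanley decomposition is given in \cite{EH}.
\end{remark}

\section{Monogenic Fischer decomposition}

\subsection{Radial algebra}
Put $\omega(A):=\sum_{i\leq j}A_{ij}(j-i)^2$. Reordering a product by \eqref{e_swap} can increase this weight, so $\omega$ does not give a monomial order on $\cJ$. The next lemma gets around this by inserting a wedge product at the centre of a nest.

\begin{lemma}\label{l_radial}
Let $N$ be the set of endpoints of a non-empty nest in $D(A,\emptyset)$. Then
$$
\ux^A\in\sum_{N'}\cJ\,[N']+\lspan\{\ux^B|\ \omega(B)<\omega(A)\},
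$$
where $N'$ runs over the subsets of $\{\min N,\ldots,k\}$ with $|N'|=|N|$.
\end{lemma}

\begin{proof}
Let $t\in\frac12\mathbb Z$ be the midpoint of the innermost arc of the nest. Put $y=\ux_t$ if this arc is a loop, and $y=1$ otherwise. Let $M_0$ be the set of those arcs of the nest which are not loops. We can write
$$
\ux^A=R\,\Big(\prod_{(i,j)\in M_0}r_{ij}\Big)\,X\,y\,Y,
$$
where $R$ is a monomial in the $r_{ij}$ with $i<j$, and $X$ and $Y$ are weakly increasing products of variables $\ux_j$ with $j\leq t$ and $j>t$, respectively. We claim that
\begin{equation}\label{e_lead}
R\,X\,[N]\,Y\in\pm\ux^A+\lspan\{\ux^B|\ \omega(B)<\omega(A)\}.
\end{equation}

Expand $[N]$ by \eqref{e_wick}. The matching $M_0$ contributes $\pm\ux^A$. Let $M\neq M_0$, and sort the corresponding term by applying \eqref{e_swap} to adjacent factors $\ux_j\ux_i$ with $j>i$. We get a combination of monomials $\ux^B$. The inner products in such a monomial are those in $R$, those given by $M$, and those created by the sorting. Each of the last kind replaces two factors which were originally in the wrong order. The product $XY$ is already sorted, and so is the product of the unmatched variables from $N$. Hence one of the two factors is an unmatched $\ux_i$, $i\in N$, and the other is either an $\ux_j$ from $X$ with $i<j\leq t$, or an $\ux_j$ from $Y$ with $t<j<i$.

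Put $d_i=|i-t|$. In both cases the new inner product has weight at most $d_i^2$. A pair $(i,j)\in M$ has weight $d_i^2+d_j^2+2d_id_j$ if $i<t<j$, and at most $d_i^2+d_j^2$ otherwise. Each factor of $[N]$ is used at most once. Writing $\omega(R)$ for the weight of $R$, we obtain
\begin{align*}
\omega(B)&\leq\omega(R)+\sum_{i\in N}d_i^2+2\sum_{(i,j)\in M,\ i<t<j}d_id_j,\\
\omega(A)&=\omega(R)+\sum_{i\in N}d_i^2+2\sum_{(i,j)\in M_0}d_id_j.
\end{align*}
The set $N$ has equally many elements on both sides of $t$, and on each side the numbers $d_i$ are positive and distinct. The matching $M_0$ pairs the two sides in the same order of magnitude. By the rearrangement inequality, it is the only partial matching between the two sides which maximizes $\sum d_id_j$. Finally, $M$ does not contain $M_0$, since $M\neq M_0$ and $M_0$ leaves at most one point of $N$ unmatched. So $\omega(B)<\omega(A)$, and \eqref{e_lead} is proved.

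It remains to see that $[N]\,Y$ lies in the left ideal $\sum_{N'}\cJ[N']$. For this it suffices that the ideal is stable under right multiplication by $\ux_j$ for $j\geq\min N$. By \eqref{e_comm},
$$[N']\,\ux_j=\pm\ux_j[N']+2\,[N']\wedge\ux_j .$$
The last term is zero if $j\in N'$. Otherwise, by the definition of the wedge product, it is a linear combination of the elements $\ux_i\,[(N'\cup\{j\})\setminus\{i\}]$ with $i\in N'\cup\{j\}$, and these belong to the ideal.
\end{proof}

\subsection{Decomposition of spherical monogenics}
The decomposition of $\cM$ is given in \cite{LS} for $m\geq2k$. We need it in general.

\begin{lemma}\label{l_mon}
For all $m$ and $k$, we have $\cM\simeq\bigoplus_{a\in\Lambda}E_a\otimes F^k_a$ under $G\times GL(k)$. The space of $Spin(m)$-highest weight vectors of weight $a+\frac12$ in $\cM$ is $Z_as_0$. Consequently, $\cM$ is the direct sum of the $\cM_T$ over all tableaux with at most $n$ rows, and $\cM_T\simeq E_a$ if $T$ has shape $a$.
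\end{lemma}

\begin{proof}
We have $\cM\simeq\bigoplus_a\cM^S_a\otimes F^k_a$, where $\cM_a^S$ is the space of $GL(k)$-highest weight vectors of weight $a$ in $\cM$ (the simplicial monogenics) and $p:=a'_1\leq k$. The elements of $\cM^S_a$ depend only on $x_1,\ldots,x_p$. For $p\leq n$, it is known that $\cM^S_a\simeq E_a$, see \cite{VSC} or \cite[Section 4.2]{LS}. (For $m\leq2$ this concerns only constants and holomorphic or antiholomorphic monomials.)

Let $p>n$. Let $W\simeq\bigwedge^pV\otimes\mS$ be the space of $GL(k)$-highest weight vectors of weight $(1^p)$ in $\cP\otimes\mS$, that is, of $\mS$-valued alternating multilinear forms in $x_1,\ldots,x_p$. Let $\iota_i$ and $\varepsilon_i$ be the interior and exterior multiplication by the $i$-th basis vector on $\bigwedge V$. A monogenic element of $W$ is killed by $\delta=\sum_i\iota_i\otimes e_i$. We have $\delta^*=-\sum_i\varepsilon_i\otimes e_i$ and, on $W$,
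$$
\delta\delta^*-\delta^*\delta=\sum_i(\iota_i\varepsilon_i-\varepsilon_i\iota_i)=m-2p<0.
$$
So $\delta$ is injective on $W$, and $W\cap\cM=0$. As the decomposition \eqref{e_orth} is $GL(k)$-invariant, we get $W\subset\cN$. By Subsection \ref{ss_gl}, $\cM^S_a\subset\cP W\subset\cN$, and hence $\cM^S_a=0$.

For $a\in\Lambda$, a polynomial $g\in Z_a$ involves only the $z_{ib}$ with $b\leq n$. Therefore $\partial_{\ux_i}(gs_0)=\sum_{b\leq n}(\partial g/\partial z_{ib})f_bs_0=0$. Moreover, $gs_0$ is a highest weight vector of weight $a+\frac12$ for the Borel subalgebra preserving the flag given by $f_1,\ldots,f_n$. Since $\dim Z_a=\dim F^k_a$, there are no other such vectors in $\cM$.
\end{proof}

Since $\cP\otimes\mS=\cJ\cM$ and $\cJ$ commutes with $G$, the space of all highest weight vectors of weight $a+\frac12$ in $\cP\otimes\mS$ is
$$
L_a:=\cJ Z_as_0=\lspan\{\ux^Az_Ts_0|\ A\text{ arbitrary},\ T\text{ of shape }a\},
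$$
and
\begin{equation}\label{e_iso}
\cP\otimes\mS\simeq\bigoplus_{a\in\Lambda}E_a\otimes L_a .
\end{equation}

\subsection{A proof of Theorem \ref{t_mfd}}
The relations in $L_a$ come from the vanishing of wedge products of more than $m$ vectors. Let $\sigma(T)$ be the sum of the entries of $T$.

\begin{lemma}\label{l_rel}
Let $T$ have shape $a\in\Lambda$, let $\emptyset\neq N\subset\{1,\ldots,k\}$, and let $c$ be the number of entries in the first column of $T$ which are smaller than $\min N$. If $2c+|N|>m$, then
$$
[N]\,z_Ts_0\in\sum_U\cJ z_Us_0,
$$
where $U$ runs over the tableaux of shape $a$ with $\sigma(U)>\sigma(T)$.
\end{lemma}

\begin{proof}
If $c=0$, then $[N]=0$. Let $c>0$. Write the first column of $T$ as $(I_0,I_1)$, where $I_0$ consists of its first $c$ entries. Let $p\leq n$ be its length and put $J=I_0\cup N$. For $C=\{b_1<\cdots<b_c\}\subset\{1,\ldots,p\}$, we have
$$
[J]\wedge f_{b_1}\wedge\cdots\wedge f_{b_c}=0,
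$$
because there are $2c+|N|>m$ factors. Apply this element to $s_0$ and remove $f_{b_c},\ldots,f_{b_1}$ one at a time by \eqref{e_contr}. These vectors annihilate $s_0$ and are mutually orthogonal, so each of them has to be contracted with some $\ux_i$, $i\in J$. We get
$$
\sum_{K\subset J,\ |K|=c}\epsilon_K\det(z_{ib})_{i\in K,\,b\in C}\;[J\setminus K]\,s_0=0,
$$
with signs $\epsilon_K$ which do not depend on $C$. Multiply this by the complementary minor $\det(z_{ib})_{i\in I_1,\,b\in\{1,\ldots,p\}\setminus C}$, taken with its Laplace sign, and sum over $C$. The result is
$$
\sum_{K\subset J,\ |K|=c}\epsilon_K\,[J\setminus K]\,z_{(K,I_1)}\,s_0=0 .
$$
Now multiply by the product $g$ of the minors given by the remaining columns of $T$. The term $K=I_0$ becomes $\pm[N]z_Ts_0$. Any other $K$ has a larger sum than $I_0$, since $I_0$ consists of the $c$ smallest elements of $J$. The product $z_{(K,I_1)}g$ lies in $Z_a$, so it is a combination of the $z_U$ of shape $a$ which have the same multidegree as this product. For $K\neq I_0$, all these $U$ satisfy $\sigma(U)>\sigma(T)$.
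\end{proof}

\begin{proof}[Proof of Theorem \ref{t_mfd}]
By \eqref{e_iso}, we have to show that, for $a\in\Lambda$, the elements $\ux^Az_Ts_0$ with $(A,T)$ $\cM$-admissible and $T$ of shape $a$ form a basis of $L_a$. By Theorem \ref{t_count}(i), their number in multidegree $d$ is $\dim(L_a)_d$. So it is enough to show that they span.

Suppose that $T$ has shape $a$ and that $D(A,T)$ contains a nest with more than $m$ endpoints. The arcs of this nest which come from $T$ are the outermost ones. Let $c_0$ be their number. They come from distinct rows of $T$, so $2c_0\leq2n\leq m$. Hence the remaining arcs form a non-empty nest in $D(A,\emptyset)$. Its set $N$ of endpoints satisfies $2c_0+|N|>m$.

At least $c_0$ rows of $T$ contain an entry smaller than $\min N$, so the first column contains at least $c_0$ such entries. Therefore Lemma \ref{l_rel} applies to every $N'\subset\{\min N,\ldots,k\}$ with $|N'|=|N|$. Together with Lemma \ref{l_radial}, it shows that $\ux^Az_Ts_0$ is a linear combination of elements $\ux^Bz_Us_0$, with $U$ of shape $a$, such that
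$$
\sigma(U)>\sigma(T),\qquad\text{or}\qquad U=T\ \text{ and }\ \omega(B)<\omega(A).
$$
We may keep only the terms with the same multidegree as $\ux^Az_Ts_0$. There are finitely many pairs of a given multidegree, and each step decreases $(-\sigma,\omega)$ lexicographically. So, after finitely many steps, only $\cM$-admissible pairs remain.
\end{proof}

\section{Isotypic components}

The operators $\ux_j$ and $\partial_{\ux_j}$ generate the Lie superalgebra $\laosp(1|2k)$, which acts on each $L_a$. Its subalgebra $\lagl(k)$ acts on $Z_as_0$ irreducibly, with highest weight $(a_1+\frac m2,\ldots,a_k+\frac m2)$. Let $V_a$ be the generalized Verma module induced from $Z_as_0$, with the Dirac operators acting on $Z_as_0$ by zero. Whether $V_a$ is irreducible for $m\geq 2k$ is asked at the end of \cite{LS}.

\begin{thm}\label{t_iso}
Let $a$ be a partition with $a'_1\leq\min(k,n)$. Then $L_a$ is the irreducible quotient of $V_a$, and the vectors $\ux^Az_Ts_0$, for $\cM$-admissible pairs with $T$ of shape $a$, form a basis of weight vectors of $L_a$. The module $V_a$ is irreducible if and only if $k+a'_1\leq m$.
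\end{thm}

The new part of this statement is the basis. For the duality \eqref{e_iso} with irreducible $L_a$, and for the homology of $L_a$, which also detects whether $V_a=L_a$, see \cite{CKW,SS}. We include the short direct argument.

\begin{proof}
The Dirac operators lower the degree. So a non-zero submodule of $L_a$ meets $L_a\cap\cM=Z_as_0$ non-trivially. It then contains $Z_as_0$, and hence equals $L_a$. The basis was obtained in the proof of Theorem \ref{t_mfd}.

By the PBW theorem, $V_a$ has a basis indexed by all pairs $(A,T)$ with $T$ of shape $a$, which the natural surjection $V_a\to L_a$ sends to the vectors $\ux^Az_Ts_0$. So $V_a$ is irreducible exactly when all these pairs are $\cM$-admissible. Put $p=a'_1$. The endpoints of a nest lie in $\{1,\ldots,k,\bar p,\ldots,\bar1\}$. All these $k+p$ points are used if the first column of $T$ is $1,\ldots,p$ and $A$ contains the nest with endpoints $p+1,\ldots,k$. The criterion follows.
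\end{proof}

Finally, we determine the degrees in which the stable formula \eqref{e_stable} survives.

\begin{cor}
The sum $\sum_A\ux^A\cM$ is direct in total degree $\ell$ if and only if $m\geq2\min(k,\ell)-1$. In particular, $\cP\otimes\mS=\bigoplus_A\ux^A\cM$ if and only if $m\geq2k-1$.
\end{cor}

\begin{proof}
Each $\ux^A$ is injective. By Lemma \ref{l_mon} and Theorem \ref{t_mfd}, the sum is therefore direct in degree $\ell$ if and only if every pair $(A,T)$ of degree $\ell$, where $T$ has at most $n$ rows, is $\cM$-admissible. A nest in the diagram of such a pair has at most $\min(k,\ell)+n$ endpoints, and the inequality $\min(k,\ell)+n\leq m$ is equivalent to $m\geq2\min(k,\ell)-1$.

If this inequality fails, then $s:=m-n+1\leq\min(k,\ell)$. Let $T$ be the single column $1,\ldots,n$, and let $A$ consist of the arc $(n+1,s)$ and $\ell-s$ further loops at $1$. As $s$ is $n+1$ or $n+2$, this pair has degree $\ell$, and its diagram contains a nest with $n+s=m+1$ endpoints.
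\end{proof}

\begin{thebibliography}{CSSS}

\bibitem[Bed]{Bed} D. Be\v dat\v s, Separation of variables for scalar-valued polynomials in the non-stable range, J. Algebra 651 (2024), 281--304.

\bibitem[BDV]{BDV} A. K. Bisbo, H. De Bie, J. Van der Jeugt, Representations of the Lie superalgebra $\laosp(1|2n)$ with polynomial bases, arXiv:1912.06488.

\bibitem[CKW]{CKW} S.-J. Cheng, J.-H. Kwon, W. Wang, Kostant homology formulas for oscillator modules of Lie superalgebras, Adv. Math. 224 (2010), 1548--1588.

\bibitem[CSSS]{CSSS} F. Colombo, I. Sabadini, F. Sommen, D. C. Struppa, Analysis of Dirac Systems and Computational Algebra, Birkh\"auser, Boston, 2004.

\bibitem[Con]{Con} A. Conca, Gr\"obner bases of ideals of minors of a symmetric matrix, J. Algebra 166 (1994), 406--421.

\bibitem[DSS]{DSS} R. Delanghe, F. Sommen, V. Sou\v cek, Clifford Algebra and Spinor-Valued Functions, Kluwer, Dordrecht, 1992.

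\bibitem[EW]{EW} T. J. Enright, J. F. Willenbring, Hilbert series, Howe duality and branching for classical groups, Ann. of Math. 159 (2004), 337--375.

\bibitem[EH]{EH} W. Q. Erickson, M. Hunziker, Stanley decompositions of modules of covariants, arXiv:2312.16749.

\bibitem[F]{F} W. Fulton, Young Tableaux, Cambridge University Press, 1997.

\bibitem[Gr]{Gr} C. Greene, An extension of Schensted's theorem, Adv. Math. 14 (1974), 254--265.

\bibitem[HT]{HT} J. Herzog, N. V. Trung, Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals, Adv. Math. 96 (1992), 1--37.

\bibitem[Ho]{Ho} R. Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, in: The Schur Lectures (1992), Israel Math. Conf. Proc. 8, 1995, 1--182.

\bibitem[JK]{JK} I.-S. Jang, J.-H. Kwon, Flagged Littlewood-Richardson tableaux and branching rule for classical groups, arXiv:1908.11041.

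\bibitem[KT]{KT} K. Koike, I. Terada, Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$, J. Algebra 107 (1987), 466--511.

\bibitem[Kr]{Kr} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, Adv. in Appl. Math. 37 (2006), 404--431.

\bibitem[Lav]{Lav} R. L\'avi\v cka, Separation of variables in the semistable range, arXiv:1902.02555.

\bibitem[LS]{LS} R. L\'avi\v cka, V. Sou\v cek, Fischer decomposition for spinor valued polynomials in several variables, arXiv:1708.01426.

\bibitem[Ok]{Ok} S. Okada, Pieri rules for classical groups and equinumeration between generalized oscillating tableaux and semistandard tableaux, arXiv:1606.02375.

\bibitem[RW]{RW} M. Rubey, B. W. Westbury, Combinatorics of symplectic invariant tensors, arXiv:1504.02586.

\bibitem[SS]{SS} S. V. Sam, A. Snowden, Infinite rank spinor and oscillator representations, arXiv:1604.06368.

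\bibitem[St]{St} B. Sturmfels, Gr\"obner bases and Stanley decompositions of determinantal rings, Math. Z. 205 (1990), 137--144.

\bibitem[Su]{Su} S. Sundaram, The Cauchy identity for $Sp(2n)$, J. Combin. Theory Ser. A 53 (1990), 209--238.

\bibitem[VSC]{VSC} P. Van Lancker, F. Sommen, D. Constales, Models for irreducible representations of $Spin(m)$, Adv. Appl. Clifford Algebras 11 (S1) (2001), 271--289.

\end{thebibliography}

\end{document}
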